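# Exactly quantized wave-packet pumping and Haldane-model topology in a tilted extended SSH chain with loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** A tilted Thouless pump moves a wave packet by approximately one Chern number per cycle, provided that the drive is slow and the packet starts in a single band. We prove that loss makes this relation exact when the Bloch and pump frequencies are incommensurate. For an open and dense set of two-band chains, the long-time drift of the normalized intensity is an integer at any given driving frequency. This integer is the Chern number in two regimes: at arbitrary speed under an explicit condition on a tailored loss, and at slow but finite speed for any weak loss that favors one band on average. No band preparation or fine-tuning is needed. For slow drives with a Diophantine frequency ratio, we bound the packet width uniformly in time and locate an exponentially small loss threshold. In the driven extended Su-Schrieffer-Heeger (SSH) chain that represents the Haldane model, one static intracell loss reads out every gapped phase exactly from a single-site input.

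## I. INTRODUCTION

The Chern number of a band governs both the Hall response of a two-dimensional insulator, such as the Haldane model [1], and the charge moved by a one-dimensional adiabatic pump [2]. The second effect requires a filled band. Ke *et al.* [3] relaxed this requirement by tilting the lattice, so that Bloch oscillations carry a wave packet through the Brillouin zone. Dong, Zhao, and Zheng [4] recently mapped the Haldane model onto a driven extended SSH chain. They obtained its Chern number $C_H$ from a displacement of approximately $2C_H$ cells per cycle.

This readout assumes adiabatic motion and a packet prepared in one band. Quantized pumping generally fails at finite frequency [5]. A tilted two-band pump is also equivalent to a qubit driven by two tones [6], for which generic perturbations limit topological pumping to a finite time [7,8]. Counterdiabatic driving restores it, but only for precisely matched couplings and initial states [7,9,10].

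Dissipation offers another remedy. Fedorova *et al.* [11] showed, by Floquet calculations and a plasmonic experiment, that tailored periodic loss above a threshold restores a winding Floquet band in a fast untilted pump. Höckendorf, Alvermann, and Fehske [12] identified the corresponding invariant. They showed that it equals the transferred charge in a regularized limit, where one band is removed and the other is damped uniformly. Away from that limit, a packet concentrates at the least damped momentum. It then takes the local group velocity, which need not be an integer.

Here we combine the tilt with loss. The loss selects a band, while an incommensurate tilt averages both the damping and the group velocity over all momenta. The resulting drift is exactly quantized at finite frequency and finite loss, on an open set of couplings, without band preparation. Our tools are Avila's theory of analytic cocycles [13], invariant cones [14], and superadiabatic iteration [15,16]. The underlying integer is Avila's acceleration. Its unitary counterpart was studied by Frączek [17], and it has recently been related to amplification in photonic time quasicrystals [18]. We show that it is the velocity of a wave packet, and we determine when it equals the Chern number.

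Section II defines the model and shows that its drift is generically an integer. Section III identifies this integer. Section IV treats finite observation times, the loss threshold, and commensurate tilts. Section V applies the results to the Haldane model, and Sec. VI concludes.

## II. EXTENDED SSH MODEL WITH TILT AND LOSS

We consider a chain with cells $x\in\mathbb Z$ and two sites per cell. With $\hbar=1$, $\theta=\omega t$, and $T=2\pi/\omega$, the amplitudes obey

$$
i\partial_t\psi=[H(\theta)-i\gamma\Gamma(\theta)+\alpha\omega X]\psi .\tag{1}
$$

Here $X$ is the cell position, $\alpha$ is the ratio of the Bloch and pump frequencies, and $\gamma\ge0$ is the loss strength. For $\psi(k)=\sum_x\psi_xe^{-ikx}$, the Hermitian Bloch matrices are

$$
H=\varepsilon_0+\mathbf h\cdot\boldsymbol\sigma,\qquad
\Gamma=\Gamma_0+\mathbf g\cdot\boldsymbol\sigma\ge0 .
$$

The extended SSH chain has

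$$
\mathbf h=\Big(t_1+t_2\cos k,\;t_2\sin k,\;(t_A-t_B)\cos k+\tfrac12(\mu_A-\mu_B)\Big).
$$

More generally, we allow any trigonometric polynomials in $k$ whose coefficients are analytic and $2\pi$-periodic in $\theta$. Brackets $\langle\cdot\rangle$ denote the average over $(k,\theta)$.

The observable is the normalized profile after $n$ cycles,

$$
p_n(x)=|\psi_x(nT)|^2/\|\psi(nT)\|^2 .
$$

It describes the light in a waveguide array, or the remaining atoms of a noninteracting condensate with one-body loss. An *input* is a normalized, exponentially localized state $\psi_0$. We say that it has *drift* $v$ if, for some $y_0>0$,

$$
\sum_x e^{2y_0|x-nv|}\,p_n(x)=e^{o(n)}\qquad(n\to\infty).\tag{2}
$$

By Jensen's inequality, the center of mass is then $nv+o(n)$. By Markov's inequality, the weight outside $|x-nv|\le\epsilon n$ decays exponentially for every $\epsilon>0$.

Set $\mathcal D=\partial_\theta-\alpha\partial_k$, $\mathbf d=\mathbf h-i\gamma\mathbf g$, and $\eta=2\pi\alpha$. Since $X=i\partial_k$, Eq. (1) becomes $i\omega\mathcal D\psi=(H-i\gamma\Gamma)\psi$. Integration along the line $(k-\alpha\theta,\theta)$ gives

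$$
\psi(k-\eta,2\pi)=e^{f_0(k)}A(k)\psi(k,0).
$$

Here $A\in SL(2,\mathbb C)$ is the propagator of $\mathbf d\cdot\boldsymbol\sigma$, and $f_0=-\frac i\omega\int_0^{2\pi}(\varepsilon_0-i\gamma\Gamma_0)\,d\theta$ along the same line. Both are entire and periodic in $k$. Write

$$
A_n(k)=A(k-(n-1)\eta)\cdots A(k),\qquad S_nf(k)=\sum_{j=0}^{n-1}f(k-j\eta).
$$

Parseval's identity relates the spatial profile to complex momenta:

$$
\sum_xe^{2yx}|\psi_x(nT)|^2=\int_0^{2\pi}\frac{dk}{2\pi}\,\big|(e^{S_nf_0}A_n\psi_0)(k+iy)\big|^2 .\tag{3}
$$

This leads to the Lyapunov exponent

$$
L(y)=\lim_{n\to\infty}\frac1n\int_0^{2\pi}\frac{dk}{2\pi}\,\ln\|A_n(k+iy)\|\ge0 .
$$

We call the chain *regular* if $L$ is affine near $y=0$. For irrational $\alpha$ we use three known facts.

1. For continuous $f$, $S_nf/n$ converges uniformly to the mean of $f$. Also $\max_k\|A_n(k+iy)\|\le e^{nL(y)+o(n)}$ [19].
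2. The function $L$ is convex and piecewise affine with integer slopes, and regularity is an open condition [13].
3. If the chain is regular and $L(0)>0$, then $A$ is uniformly hyperbolic [13].

Uniform hyperbolicity means that there are independent analytic periodic vectors $e_1(k),e_2(k)$ with

$$
A(k)e_j(k)=a_j(k)e_j(k-\eta),\qquad a_2=1/a_1,\tag{4}
$$

such that $\ln|a_1|$ has positive mean. If $a_1$ has winding number $-v$, Cauchy's theorem gives $L(y)=L(0)+vy$ near zero. In this situation we call an input *exceptional* if $\psi_0(k)$ is parallel to $e_2(k)$ for every $k$.

**Theorem 1.** *Fix any $\omega>0$ and any irrational $\alpha$. In a regular chain every nonexceptional input has the integer drift $v=L'(0)$, and exceptional inputs have drift $-v$. Regular chains are open and dense among lossy chains of a given range.*

*Proof.* Let $\Lambda=L(0)-\gamma T\langle\Gamma_0\rangle$. The mean of $f_0(k+iy)$ over $k$ does not depend on $y$. For small $|y|$, Eq. (3) and fact 1 therefore give

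$$
\sum_xe^{2y(x-nv)}|\psi_x(nT)|^2\le e^{2n\Lambda+o(n)} .
$$

Equation (2) follows by taking $y=\pm y_0$, once we know that $\|\psi(nT)\|\ge e^{n\Lambda-o(n)}$.

If $L(0)=0$, this lower bound follows from $|A_n\psi_0|\ge|\psi_0|/\|A_n\|$, which holds because $\det A_n=1$. If $L(0)>0$, expand $\psi_0=c_1e_1+c_2e_2$. The first component is multiplied in modulus by $e^{n\Lambda+o(n)}$, uniformly in $k$. The angle between $e_1$ and $e_2$ is bounded below, so the bound holds whenever $c_1\not\equiv0$. For $c_1\equiv0$, apply the same argument to the scalar multiplier $a_2$.

Openness is part of fact 2. For density, replace $k$ by $k+iy$ in $H-i\gamma\Gamma$, and add a small uniform loss to keep $\Gamma\ge0$. This preserves the range and translates $L$. The corners of $L$ are isolated, so the new chain is regular for all small $y\ne0$. ∎

## III. LOSS-STABILIZED PUMPING SCHEME

From now on the instantaneous bands are separated, so $\mathbf h\neq0$. Put $\hat{\mathbf h}=\mathbf h/|\mathbf h|$. The lower band, with eigenvector $u$, has Chern number

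$$
C=\frac i{2\pi}\iint\big(\langle\partial_\theta u|\partial_ku\rangle-\langle\partial_ku|\partial_\theta u\rangle\big)\,dk\,d\theta .
$$

Let $P_-$ be its projector at $\theta=0$. The instantaneous damping rates of the upper and lower bands are $\gamma(\Gamma_0\pm\mathbf g\cdot\hat{\mathbf h})$. The loss thus favors the lower band on average when

$$
\kappa=\langle\mathbf g\cdot\hat{\mathbf h}\rangle>0 .
$$

The letters $K$ and $c$ denote large and small positive constants that may change between estimates. They do not depend on $\omega$, $\gamma$, $n$, or the input.

**Theorem 2.** *Let $\alpha$ be irrational. In each of the following cases, $A$ is uniformly hyperbolic and every nonexceptional input has drift exactly $C$.*

*(a) Arbitrary speed. The loss is $\Gamma=H+\mathrm{const}$, and at every $(k,\theta)$*

$$
2\gamma|\mathbf h|>\omega|\mathcal D\hat{\mathbf h}| .\tag{5}
$$

*An input is nonexceptional if, at some momentum, it is nonzero and has at least half of its weight in the lower band.*

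*(b) Weak loss. The loss is arbitrary with $\kappa>0$, and*

$$
0<\omega<\omega_0,\qquad e^{-c/\omega}\le\gamma\le\gamma_0
$$

*for suitable constants $\omega_0,\gamma_0>0$. An input is nonexceptional if $\|P_-\psi_0\|>K(\omega+\gamma)$.*

*In both cases the drift is unchanged by sufficiently small changes of $H$, $\Gamma$, and the irrational number $\alpha$. The constants in (b) are locally uniform in these data.*

Changes of $H$ and $\Gamma$ are taken at fixed range and measured on a fixed complex strip in $\theta$. The proof uses the following form of the cone criterion [14].

**Lemma 1.** *Let $\tilde A(k)=G(k-\eta)^{-1}A(k)G(k)$, with $G$ analytic, periodic, and of determinant one. Suppose that for every real $k$ the map*

$$
z\mapsto\frac{\tilde A_{21}+\tilde A_{22}z}{\tilde A_{11}+\tilde A_{12}z}
$$

*sends the closed unit disk into the open one. Then $A$ is uniformly hyperbolic, and $-v$ is the winding number of $\tilde A_{11}$. In this frame $e_1\parallel(1,z)$ and $e_2\parallel(w,1)$, with $|z|,|w|<1$.*

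*Proof.* By compactness and the Schwarz–Pick lemma, these maps contract hyperbolic distance uniformly, also for $k$ in a thin complex strip. Their compositions along backward orbits converge to a holomorphic invariant function $z(k)$. The inverse maps act on the exterior disk and give $w(k)$ in the same way.

The multiplier of $(1,z)$ is $a_1=\tilde A_{11}+\tilde A_{12}z$, and the derivative of the map at $z(k)$ is $a_1^{-2}$. Contraction therefore makes the mean of $\ln|a_1|$ positive. The denominator has no zero in the disk, so deforming $z$ to $0$ preserves its winding number. ∎

We will often apply the lemma with

$$
\tilde A=\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}(1+E),\qquad |a|\ge e^{\beta}>1,\qquad \|E\|\le\epsilon\le\frac{\min(\beta,1)}{10}.\tag{6}
$$

The image disk then lies within radius $e^{-2\beta}(1+2\epsilon)/(1-2\epsilon)\le e^{-\beta}$. The invariance equations give

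$$
|z|,|w|\le\frac{K\epsilon}{\min(\beta,1)},\qquad a_1=a\,(1+E_{11}+E_{12}z).\tag{7}
$$

These statements also hold on any line $\operatorname{Im}k=y$ where (6) holds. The functions $z$ and $w$ inherit holomorphic dependence on parameters.

The Chern number enters through the choice of frame. Start from an analytic periodic eigenvector $u(k,0)$ and parallel-transport it in $\theta$. By Stokes' theorem, its holonomy is $e^{-iCk}$ times a phase of zero winding. Remove that phase linearly in $\theta$, and complete $u$ to a matrix $G_0\in SU(2)$ with first column $u$. Then

$$
G_0(k,2\pi)=G_0(k,0)\,e^{-iCk\sigma_z}.
$$

Let $B(k,\theta)$ be the propagator along $(k-\alpha\theta,\theta)$ in any frame with this boundary condition. In that frame the one-cycle matrix is

$$
\tilde A(k)=e^{-iC(k-\eta)\sigma_z}B(k,2\pi).\tag{8}
$$

*Proof of Theorem 2(a).* Here $\mathbf g=\mathbf h$. Along each line $(k-\alpha\theta,\theta)$, the unit Bloch vector $\mathbf m$ of a solution obeys the Landau–Lifshitz equation

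$$
\dot{\mathbf m}=2\mathbf h\times\mathbf m-2\gamma[\mathbf h-(\mathbf h\cdot\mathbf m)\mathbf m].
$$

On the equator $\mathbf m\cdot\hat{\mathbf h}=0$, condition (5) gives

$$
\frac d{dt}(\mathbf m\cdot\hat{\mathbf h})=\omega\,\mathbf m\cdot\mathcal D\hat{\mathbf h}-2\gamma|\mathbf h|<0 .
$$

The hemisphere $\mathbf m\cdot\hat{\mathbf h}\le0$ is therefore carried into its interior. In the frame $G_0$ this hemisphere is the disk $|z|\le1$, so Lemma 1 applies.

The same invariance shows that $B_{11}(k,\theta)$ never vanishes. Since $B_{11}(k,0)=1$, its winding number in $k$ remains zero. Equation (8) gives $v=C$, and the argument of Theorem 1 gives the drift. Finally, $|w|<1$ means that $e_2$ has less than half of its weight in the lower band. The hypothesis of Lemma 1 is an open condition, which proves stability. ∎

A loss acting within a cell cannot favor the lower band at every $(k,\theta)$ if it is static and $C\ne0$, because $\hat{\mathbf h}$ then covers the sphere. For part (b) we therefore first decouple the bands and then average the loss along the orbit.

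**Lemma 2.** *There are $\rho,c_0>0$ with the following property. For small $\omega$, $|\operatorname{Im}k|\le\rho$, and complex $|\gamma|\le\rho$, there is a periodic frame $G(k)=G_0(k,0)+O(\omega+|\gamma|)$ of determinant one in which*

$$
\tilde A(k)=e^{[-iCk+f(k)]\sigma_z}\,[1+E(k)],\qquad |f|\le K/\omega,\qquad \|E\|\le e^{-c_0/\omega}.\tag{9}
$$

*The functions $G,f,E$ are periodic in $k$ and holomorphic in $(k,\gamma)$. For real $k$ and $\gamma=0$, $G$ is unitary and $f$ is imaginary. For real $k$ and real $\gamma$,*

$$
\operatorname{Re}f=\frac\gamma\omega\big[\mu(k)+O(\omega+|\gamma|)\big],\qquad
\mu(k)=\int_0^{2\pi}(\mathbf g\cdot\hat{\mathbf h})(k-\alpha\theta,\theta)\,d\theta .\tag{10}
$$

*Proof.* Put $\mathcal N(\mathbf v)=\mathbf v/\sqrt{\mathbf v\cdot\mathbf v}$. Choose $r$ and $\rho$ so small that $\operatorname{Re}(\mathbf d\cdot\mathbf d)\ge c$ for $|\operatorname{Im}k|,|\operatorname{Im}\theta|\le2r$ and $|\gamma|\le\rho$. Define

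$$
\mathbf s_0=\mathcal N(\mathbf d),\qquad
\mathbf s_{j+1}=\mathcal N\Big(\mathbf d-\frac\omega2\,\mathbf s_j\times\mathcal D\mathbf s_j\Big).
$$

Let $\delta_j$ be the supremum of $|\mathbf s_{j+1}-\mathbf s_j|$ on the strip of half-width $r-jR\omega$, with $R$ to be fixed. Then $\delta_0\le K\omega$. As long as the iterates and their $\mathcal D$-derivatives stay within distance one of those of $\mathbf s_0$, Cauchy's estimate gives, on the $j$th strip,

$$
|\mathcal D(\mathbf s_j-\mathbf s_{j-1})|\le\frac{K\delta_{j-1}}{R\omega},\qquad
\delta_j\le K\Big(\omega+\frac1R\Big)\delta_{j-1}.
$$

For large fixed $R$ and small $\omega$, we get $\delta_j\le2^{-j}K\omega$. The total change of $\mathbf s_j$ is then $O(\omega)$, and that of $\mathcal D\mathbf s_j$ is $O(1/R)$. This closes the induction.

Stop at $J=\lfloor r/(2R\omega)\rfloor$ and set $\mathbf s=\mathbf s_J$. Take the cross product of $\mathbf s$ with the last iteration step. Since $\mathbf s\cdot\mathbf s=1$, this yields

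$$
\omega\mathcal D\mathbf s-2\mathbf d\times\mathbf s=O(e^{-c/\omega}),\qquad \mathbf s=\mathcal N(\mathbf d)+O(\omega).\tag{11}
$$

Now define

$$
G=\frac{1+(\mathbf s\cdot\boldsymbol\sigma)(\hat{\mathbf h}\cdot\boldsymbol\sigma)}{\sqrt{2+2\,\mathbf s\cdot\hat{\mathbf h}}}\;G_0 .
$$

This frame has determinant one and the boundary condition of $G_0$. It satisfies $G^{-1}(\mathbf s\cdot\boldsymbol\sigma)G=-\sigma_z$. Differentiating this identity shows that the transformed generator $\mathcal M=G^{-1}(\mathbf d\cdot\boldsymbol\sigma)G-i\omega G^{-1}\mathcal DG$ obeys

$$
[\sigma_z,\mathcal M]=i\,G^{-1}\big[(2\mathbf d\times\mathbf s-\omega\mathcal D\mathbf s)\cdot\boldsymbol\sigma\big]G .
$$

By (11), its off-diagonal part is $O(e^{-c/\omega})$. Its diagonal part is $\lambda\sigma_z$, with $\lambda=-\sqrt{\mathbf d\cdot\mathbf d}+O(\omega)$.

For $\gamma=0$ and real arguments, $\mathbf s$ is real, $G$ is unitary, and $\lambda$ is real. Cauchy estimates on a smaller domain then give $|\operatorname{Im}\lambda|\le K(|\operatorname{Im}k|+|\gamma|)$ for real $\theta$. For real $k$ and $\gamma$ they give

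$$
\operatorname{Im}\lambda=\gamma\,[\mathbf g\cdot\hat{\mathbf h}+O(\omega+|\gamma|)].
$$

Set $f=iC\eta-\frac i\omega\int_0^{2\pi}\lambda(k-\alpha\theta,\theta)\,d\theta$, which proves (10). In the interaction picture of the diagonal part, the off-diagonal part grows by at most $e^{K\rho/\omega}$. After $\rho$ is reduced, Duhamel's formula and Eq. (8) give (9), with $G(k)=G(k,0)$. ∎

*Proof of Theorem 2(b).* The mean of $\mu$ is $2\pi\kappa$. Truncate its Fourier series and divide each nonconstant mode by $e^{-im\eta}-1$, which is nonzero because $\alpha$ is irrational. This gives a real trigonometric polynomial $\xi_0$ with

$$
|\mu(k)-2\pi\kappa-\xi_0(k-\eta)+\xi_0(k)|<\pi\kappa/2 .
$$

The inequality persists under small changes of $H$, $\Gamma$, and $\alpha$.

Multiply the frame by $e^{(\gamma/\omega)\xi_0\sigma_z}$. For small $\omega_0$ and $\gamma_0$, Eq. (9) takes the form (6) with

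$$
\beta=\pi\kappa\gamma/\omega,\qquad \epsilon=e^{(K\gamma-c_0)/\omega}\le e^{-c_0/(2\omega)} .
$$

The smallness condition in (6) holds for $\gamma\ge e^{-c_0/(4\omega)}$. The winding number of $a$ is $-C$, so the drift is $C$.

By (7), $z$ and $w$ are $O(e^{-c_0/(4\omega)})$. Undoing the last change of frame costs at most $e^{K\gamma_0/\omega}$, so they remain exponentially small. Hence $e_1$ and $e_2$ lie within $O(\omega+\gamma)$ of the instantaneous lower and upper bands. This proves the condition on the input. ∎

## IV. OBSERVATION OF THE QUANTIZED DRIFT

Theorem 2 concerns the limit of many cycles. To control finite times, we assume that $\alpha$ is Diophantine: $|e^{im\eta}-1|\ge c|m|^{-\tau}$ for some $\tau$ and all integers $m\ne0$. Almost every $\alpha$ has this property.

**Theorem 3.** *Let $\kappa>0$, let $\alpha$ be Diophantine, and let $\omega$ be small.*

*(a) Suppose that $e^{-c/\omega}\le\gamma\le\omega$ and $\|P_-\psi_0\|\ge K\omega$. With $y_0=c\min(\omega,\gamma/\omega)$, for every $n\ge0$,*

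$$
\sum_xe^{2y_0|x-nC|}p_n(x)\le K\,\frac{\|e^{y_0|X|}\psi_0\|^2}{\|P_-\psi_0\|^2},\tag{12}
$$

$$
\|\psi(nT)\|^2\ge c\,\|P_-\psi_0\|^2\,e^{-2\gamma\langle\Gamma_0\rangle nT}.\tag{13}
$$

*(b) Suppose that $|C|=1$. On a fixed interval around $y=0$, the lossless chain has $L(y)=\max(0,|y|-\ell)$, with $0\le\ell\le e^{-c/\omega}$. Put $\gamma_c=\ell/(\kappa T)$. Then nonexceptional inputs have drift*

$$
v=\begin{cases}0,&0\le\gamma<(1-K\omega)\gamma_c,\\ C,&(1+K\omega)\gamma_c<\gamma\le\gamma_0 .\end{cases}\tag{14}
$$

*Proof.* Let a periodic holomorphic function be bounded by one on $|\operatorname{Im}k|<2s$, with $s\le1$. Dividing its Fourier coefficients by $e^{-im\eta}-1$ writes it as its mean plus $\xi(k-\eta)-\xi(k)$, where

$$
|\xi|\le Ks^{-\tau-1}\quad\text{on }|\operatorname{Im}k|\le s.\tag{15}
$$

Apply this to $f$ and $f_0$ on a fixed strip. The resulting functions $\xi$ are $O(1/\omega)$, and they are imaginary for real $k$ and $\gamma=0$. Hence $|\operatorname{Re}\xi|\le K(|y|+|\gamma|)/\omega$, where $y=\operatorname{Im}k$. Absorb them into the frame, and reduce $\rho$ and $c_0$. Equation (9) then holds with $f$ replaced by its mean $\bar f(\gamma)$. By (10), for real $\gamma$,

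$$
\ln|a|=b+Cy,\qquad b=\operatorname{Re}\bar f=\kappa\gamma T\,[1+O(\omega+\gamma)].\tag{16}
$$

*(a)* On $|y|\le2y_0$, all changes of frame and their inverses are bounded, and $b+Cy\ge b/2$. Equation (7) applies and makes $z$ and $w$ exponentially small.

The function $\ln(1+E_{11}+E_{12}z)$ is $O(e^{-c_0/\omega})$. By (15), its orbit sums on $|y|\le y_0$ differ from $n$ times its mean by at most $Ky_0^{-\tau-1}e^{-c_0/\omega}$. This is below one if the constant $c$ in the lower bound on $\gamma$ is small enough.

Including the scalar factor, the $n$-cycle multiplier of $e_1$ therefore has modulus within a constant factor of $e^{n(\Lambda+Cy)}$. The multiplier of $e_2$ obeys the same upper bound. Equation (3) gives, for $y=\pm y_0$,

$$
\sum_xe^{2y(x-nC)}|\psi_x(nT)|^2\le Ke^{2n\Lambda}\|e^{yX}\psi_0\|^2 .
$$

The directions $e_1,e_2$ are within $O(\omega)$ of the two bands, so $\|\psi(nT)\|\ge c\,e^{n\Lambda}\|P_-\psi_0\|$. These bounds prove (12). They also prove (13), since $\Lambda\ge-\gamma T\langle\Gamma_0\rangle$.

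*(b)* Reflecting the chain if necessary, take $C=1$. By Theorem 2(b), it suffices to treat $\gamma\le\omega^2$.

Fix $y_1=\rho/2$. For complex $|\gamma|\le c\omega$ we have $|\operatorname{Re}\bar f|\le y_1/2$. Thus (6) holds near $y=y_1$, and it holds with the two components exchanged near $y=-y_1$. For real $\gamma$, Eq. (7) gives

$$
L(y)=\pm(y+b)+\operatorname{Re}m_\pm(\gamma)\quad\text{near }y=\pm y_1 .\tag{17}
$$

Here $m_+$ is the mean of $\ln(1+E_{11}+E_{12}z)$, and $m_-$ is its counterpart on the lower line. Both are holomorphic and $O(e^{-c_0/\omega})$ on $|\gamma|\le c\omega$. By convexity and fact 2, the only slopes on $[-y_1,y_1]$ are $0$ and $\pm1$. Wherever the slope is $\pm1$, $L$ coincides with the corresponding line (17), and everywhere it lies on or above both lines.

At $\gamma=0$, $A$ is unitary for real $k$. Hence $L(0)=0$ and $A_n(\bar k)^\dagger=A_n(k)^{-1}$, which makes $L$ even. This gives the stated form of $L$, with $\ell=-\operatorname{Re}m_\pm(0)$.

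For $0\le\gamma\le\omega^2$, there is $\delta=e^{-c/\omega}$ such that

$$
|\operatorname{Re}m_\pm(\gamma)+\ell|\le\delta b,\qquad L(-b)\le\delta b .\tag{18}
$$

The first bound is Cauchy's estimate in $\gamma$, combined with (16). For the second, note that the diagonal factor in (9) is unitary on the line $y=-b$. The factor $1+E$ is unitary at $y=\gamma=0$, so on that line its norm is at most $1+K(b+\gamma)e^{-c_0/\omega}$.

If $(1-2\delta)b>\ell$, the rising line in (17) and the bounds (18) give $L(y)>L(-b)$ near $y=0$. By convexity the slope there is positive, hence equal to one.

If $(1+\delta)b<\ell$, both lines in (17) are negative near $y=0$. Since $L\ge0$, its slope there must vanish.

In both cases the chain is regular. Theorem 1 and Eq. (16) give (14). ∎

The threshold resembles the Hatano–Nelson transition [20]: to leading order, the loss translates $L(y)$ as an imaginary gauge field would. Whenever $\ell>0$, the lossless protocol has zero long-time drift, and an exponentially small loss restores the full Chern number.

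The cost in intensity is moderate. Take $\gamma=\omega^2$ and an input at $x=0$ with a fixed lower-band weight. By (12), the packet stays within $O(1/\omega)$ cells of $nC$ at all cycles. Rounding $x/n$ for one detected particle returns $C$ with error probability at most $Ke^{-c\omega n}$. An error probability $\epsilon$ thus needs $n=O(\omega^{-1}\ln(K/\epsilon))$ cycles. By (13), the surviving fraction is then at least $(\epsilon/K)^K$, independently of $\omega$.

The commensurate ratios used in Refs. [3,4] give an exponentially accurate result. Let $\alpha=p/q$, in lowest terms, lie in the neighborhood supplied by the proof of Theorem 2(b). Then every nonexceptional input obeys

$$
\limsup_{n\to\infty}\sum_x\Big|\frac xn-C\Big|\,p_n(x)\le\delta_q,\qquad
\delta_q=K\big(\omega^{-1}e^{-cq}+e^{-c/\omega}\big).\tag{19}
$$

To see this, note that (6) persists on $|y|\le c\gamma$. Averaging over $q$ cycles removes the terms in $\xi_0$ and keeps only Fourier modes divisible by $q$. The averaged $f+f_0$ therefore has derivative $O(\omega^{-1}e^{-cq})$. The derivative of $\ln(1+E_{11}+E_{12}z)$ is $O(e^{-c_0/(2\omega)}/\gamma)$ by Cauchy's estimate.

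The growth rate at $k+iy$ thus exceeds that at $k$ by at most $Cy+\delta_q|y|$. The coefficient $c_1(k)$ has isolated zeros, so the norm grows at the largest rate found for real $k$. Equation (3) and Jensen's inequality give (19).

## V. APPLICATION TO THE HALDANE MODEL

The mapping of Ref. [4] represents the Haldane model by the extended SSH chain with

$$
\begin{aligned}
h_x+ih_y&=\tau_1(1+2e^{ik}\cos\theta),\\
h_z&=M+2\tau_2\sin\phi\,(\sin2\theta-2\sin\theta\cos k).
\end{aligned}
$$

Here $\tau_1>0$ and $\tau_2e^{\pm i\phi}$ are the Haldane hoppings, and $M$ is the staggered potential. The bands are separated for $|M|\neq3\sqrt3\,|\tau_2\sin\phi|$. One cycle covers the honeycomb Brillouin zone twice, so $C=2C_H$.

A useful measurement should not need a loss adapted to the unknown phase. The threefold symmetry of the honeycomb lattice provides a loss that works in all of them.

**Corollary.** *Take any gapped Haldane parameters, any irrational $\alpha$, and the static loss $\Gamma=1+\sigma_x$. For $\omega<\omega_0$ and $e^{-c/\omega}\le\gamma\le\gamma_0$, every input confined to one unit cell has drift exactly $2C_H$. For $M\ne0$, the same holds for the single-sublattice loss $\Gamma=1+\operatorname{sgn}(M)\sigma_z$.*

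*Proof.* Set $q_1=\theta+k$, $q_2=\theta-k$, and $q_3=-2\theta$. Then

$$
h_x=\tau_1(1+\cos q_1+\cos q_2),\qquad
h_x^2+h_y^2=\tau_1^2\Big(3+2\sum_j\cos q_j\Big),
$$

$$
h_z=M-2\tau_2\sin\phi\sum_j\sin q_j .
$$

The average over $(k,\theta)$ is the uniform average on $q_1+q_2+q_3=0 \pmod{2\pi}$. Both this average and $|\mathbf h|$ are invariant under cyclic permutations of the $q_j$. For $\Gamma=1+\sigma_x$, symmetrization gives

$$
\kappa=\Big\langle\frac{h_x}{|\mathbf h|}\Big\rangle
=\frac1{3\tau_1}\Big\langle\frac{h_x^2+h_y^2}{|\mathbf h|}\Big\rangle>0 .
$$

For the sublattice loss, use $q_j\to-q_j$. This sends $h_z$ to $2M-h_z$ and preserves $h_x^2+h_y^2$. At fixed $h_x^2+h_y^2>0$, the ratio $h_z/|\mathbf h|$ is odd and strictly increasing in $h_z$. Its average therefore has the sign of $M$, and again $\kappa>0$.

Finally, $\hat{\mathbf h}(k,0)$ is not constant in $k$. No single-cell input can then lie entirely in the upper band. By compactness, $\|P_-\psi_0\|$ has a positive lower bound over all such inputs. Theorem 2(b) applies. ∎

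The tilt in Ref. [4] is linear in the site index rather than the cell index. This corresponds to $\alpha=2\omega_F/\omega$, with $\omega_F$ the step between sites, plus an on-site term of order $\omega$. The local uniformity in Theorem 2(b) covers that term.

For Diophantine $\alpha$, Theorem 3(a) bounds the error of the readout after any number of cycles. Theorem 3(b) applies to half-cycles. Indeed, $H(k,\theta+\pi)=H(k+\pi,\theta)$, and the transformation $\psi_x\to e^{-i\theta x}\psi_x$ leaves the intensities unchanged. It produces a pump of period $T/2$, with frequency ratio $(\alpha+1)/2$ and Chern number $C_H$.

Theorem 2(a) extends the readout to arbitrarily fast driving, using dissipative couplings on the bonds already present. Since $h_z(k,0)=M$, one site of the sublattice with the lower initial potential is a suitable input. Either sublattice works if $M=0$.

## VI. SUMMARY

We have shown that an incommensurate tilt and loss together turn the approximate wave-packet readout of Refs. [3,4] into an exact one. The drift of a two-band chain is generically an integer at every driving frequency. It equals the Chern number under the explicit condition (5), or at slow finite frequency for any weak loss with $\kappa>0$ above an exponentially small scale. The value is stable under changes of the couplings and requires no preparation of a band. For the Haldane chain, a static intracell loss and a single-site input suffice in every gapped phase.

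These results concern the normalized intensity of a linear, translation-invariant chain. Exactness requires an irrational frequency ratio, with Eq. (19) as the commensurate counterpart. We have not optimized the constants in the slow regime or proved that $\ell>0$ for a particular Haldane chain. Disorder and interactions remain open.
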